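# A short proof of the Berry–Esseen bound for self-normalized sums under local dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved a Berry–Esseen bound with truncated third moments for self-normalized sums of locally dependent random variables. His proof rests on a conditional randomized concentration inequality. We give a short proof that replaces this inequality by an elementary decoupling lemma, applied to the arctangent of the statistic. The resulting bound is stronger: the factor $1+\theta$ and the term involving the number of summands disappear, and the constant is explicit.

## 1. Introduction

Let $(X_i)_{i\in\mathcal J}$ be centered, square-integrable random variables, with $|\mathcal J|=n$. Put $S=\sum_iX_i$ and assume $\sigma^2=\operatorname{Var}S>0$. Suppose that there are sets $A_i\subset B_i\subset\mathcal J$ such that, for every $i$:

* **(LD1)** $X_i$ is independent of $(X_j)_{j\notin A_i}$.
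* **(LD2)** $(X_j)_{j\in A_i}$ is independent of $(X_j)_{j\notin B_i}$.

Let $\kappa$ be any number such that $|\{j:A_j\cap B_i\ne\emptyset\}|\le\kappa$ and $|\{j:i\in B_j\}|\le\kappa$ for every $i$. Put $Y_i=\sum_{j\in A_i}X_j$, and let $\bar X$ and $\bar Y$ be the averages of the $X_i$ and of the $Y_i$. The self-normalized sum is
$$
W=\frac SV,\qquad V^2=\Big(\sum_i(X_iY_i-\bar X\bar Y)\Big)_+ .
$$
On $\{V=0\}$ it may be defined arbitrarily. Finally, let
$$
\beta_0=\sum_i\mathbb P(|X_i|>\sigma/\kappa),\qquad
\beta_2=\sigma^{-2}\sum_i\mathbb E\big[X_i^2\,\mathbf 1\{|X_i|>\sigma/\kappa\}\big],
$$
$$
\beta_3=\sigma^{-3}\sum_i\mathbb E\big[|X_i|^3\,\mathbf 1\{|X_i|\le\sigma/\kappa\}\big].
$$
Throughout, $N$ is a standard normal variable with distribution function $\Phi$ and density $\varphi$.

### Previous results

Zhang [10, Theorem 2.1] proved that, for an absolute constant $C$,
$$
\sup_z|\mathbb P(W\le z)-\Phi(z)|\le C\{(1+\theta)\kappa^2\beta_3+\kappa\beta_2+\beta_0\}+C\kappa^{1/2}(1+\theta)n^{-1/2}, \tag{1}
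$$
where $\theta=\sigma^{-2}\sum_i\sum_{j\in A_i}\mathbb E\big[|X_iX_j|\,\mathbf 1\{|X_i|,|X_j|\le\sigma/\kappa\}\big]$. (The summand in the definition of $Y_i$ is misprinted there as $X_i$.)

To my knowledge, his is the only previous proof of (1). Its main part is a conditional concentration inequality for intervals with random endpoints, obtained by a second, longer Stein-type argument. It also uses fourth-moment estimates for the truncated sums.

The independent case is due to Bentkus, Bloznelis and Götze [1], and Shao [9] treated it by Stein's method. Chen and Shao [5] proved bounds for $S/\sigma$ under local dependence. Two recent results are close to (1), but neither contains it.

* Cai, Shao and Zhang [3, Theorem 2.2] treat $W$ under a more flexible form of (LD2), again by concentration inequalities. Their bound requires fourth moments and carries a factor $\kappa\sigma^{-2}\sum_i\mathbb EX_i^2$ analogous to $\theta$.
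* Janisch [6] proves a truncated-moment bound for $S/\sigma$ when the variables have a dependency graph. He uses a deterministic inequality for adjacent pairs and induction on $n$. He does not treat self-normalization.

### What is new

**Theorem.** *Under (LD1) and (LD2),*
$$
\sup_z|\mathbb P(W\le z)-\Phi(z)|\le\beta_0+10^4\,(\kappa\beta_2+\kappa^2\beta_3).
$$

Since $\theta\ge0$, this implies (1). The proof uses Stein's equation once. It needs no separate concentration inequality, no induction, and no fourth-moment estimate for the sum. The only result quoted is the textbook bound on the solution of Stein's equation.

There are two main points.

1. The lemma of Section 2 reduces intervals of random length to intervals of fixed length for the *same* statistic, using only (LD1). The probability of a fixed interval is controlled by the Kolmogorov distance that we are estimating.
2. Deleting a neighborhood changes a ratio $s/v$ by an amount that grows with the ratio, but it changes $\arctan(s/v)$ by a uniformly controlled amount. So the lemma applies directly to the self-normalized sum.

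Several ingredients are borrowed. The truncation, the clipped denominator and the deletion of a neighborhood from the denominator follow [10]. Smoothing and then bounding the Kolmogorov distance recursively is a classical device; see Bolthausen [2], Rinott and Rotar [8] and Raič [7]. The averaging observation behind (3) below also appears, together with an absorption argument, in Janisch [6, Section 3]. His inequality ends with sums from which two neighborhoods have been deleted. Ours returns to the original statistic, which is why no induction is needed.

### A convention

Remove from all the sets $A_i$ every index $j$ with $X_j=0$ a.s. This does not change $W$ and preserves the hypotheses. If $X_j$ is not a.s. zero, it is not independent of itself, so $j\in A_j$. Hence $j\in A_i$ now implies $j\in A_j\cap B_i$, and the definition of $\kappa$ gives
$$
|A_i|\le\kappa,\qquad |\{j:i\in A_j\}|\le\kappa\qquad\text{for every } i. \tag{2}
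$$

## 2. A decoupling lemma

**Lemma.** *Let the sets $A_i$ satisfy (2). Let $a_i\ge0$ be bounded random variables, and put $b_i=\frac1{2\kappa}\sum_{j\in A_i}a_j$. Let $\rho$ and $\rho_i$ be real random variables such that, for every $i$,*
$$
\rho_i\text{ is independent of }a_i,\qquad|\rho-\rho_i|\le b_i/2 .
$$
*Let $\psi:[0,\infty)\to[0,1]$ be nondecreasing, and suppose that $\psi(t)\,\mathbb P(\rho\le t)\le Kt$ for all $t\ge0$. Then*
$$
\sum_i\mathbb E\big[a_ib_i\,\psi(b_i)\mathbf 1\{\rho\le b_i\}\big]\le12K\sum_i\mathbb Ea_i^3 .
$$

*Proof.* Define the nondecreasing random functions
$$
H(t)=t\psi(t)\mathbf 1\{\rho\le t\},\qquad F(t)=tH(t),\qquad F_i(t)=t^2\psi(t)\mathbf 1\{\rho_i\le t\}.
$$

In the sum $\sum_{j\in A_i}a_j=2\kappa b_i$, the terms smaller than $b_i$ contribute at most $\kappa b_i$. The remaining terms therefore contribute at least $\kappa b_i$, and they satisfy $H(a_j)\ge H(b_i)$. Thus $\kappa F(b_i)\le\sum_{j\in A_i}F(a_j)$. Summing over $i$ and using (2),
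$$
\sum_iF(b_i)\le\sum_iF(a_i). \tag{3}
$$

If one of $\rho,\rho_i$ is at most $t$, then both are at most $\max(2t,b_i)$. Separating the cases $2t\ge b_i$ and $2t<b_i$, we get, for all $t\ge0$,
$$
4F(t)\le F_i(2t)+F(b_i),\qquad 4F_i(t)\le F(2t)+F(b_i). \tag{4}
$$
For deterministic $t$, the second inequality gives $4\,\mathbb EF_i(t)\le8Kt^3+\mathbb EF(b_i)$. Since $a_i$ is independent of $\rho_i$, we may integrate this against the law of $2a_i$:
$$
4\,\mathbb EF_i(2a_i)\le64K\,\mathbb Ea_i^3+\mathbb EF(b_i).
$$
The first inequality in (4), taken at $t=a_i$, now yields
$$
16\,\mathbb EF(a_i)\le64K\,\mathbb Ea_i^3+5\,\mathbb EF(b_i).
$$
Summing and using (3), we obtain $11\sum_i\mathbb EF(a_i)\le64K\sum_i\mathbb Ea_i^3$. Finally, $a_iH(b_i)\le F(a_i)+F(b_i)$ by monotonicity. Another use of (3) proves the lemma, because $128/11<12$. ∎

## 3. Proof of the theorem

By scaling, take $\sigma=1$. Put $\delta=\kappa\beta_2+\kappa^2\beta_3>0$. We may assume that $\delta\le10^{-4}$. Define
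$$
\xi_i=X_i\mathbf 1\{|X_i|\le1/\kappa\},\qquad \eta_i=\sum_{j\in A_i}\xi_j,\qquad s=\sum_i\xi_i,\qquad Q=\sum_i\xi_i\eta_i,
$$
$$
v=\sqrt{\max(Q,1/4)},\qquad U=s/v,\qquad D=\sup_z|\mathbb P(U\le z)-\Phi(z)|.
$$
Steps 1–4 bound $D$. Step 5 compares $W$ with $U$.

### Step 1. Moments

Put
$$
r_i=\sum_{j\in A_i}|\xi_j|,\qquad r_i^*=\sum_{j:\,i\in A_j}|\xi_j|,\qquad R=\kappa^2\sum_i|\xi_i|^3 .
$$
Then $r_i,r_i^*\le1$ and $\mathbb ER=\kappa^2\beta_3\le\delta$. By (2) and Hölder's inequality, both $\sum_ir_i^3$ and $\sum_i(r_i^*)^3$ are at most $\kappa^3\sum_i|\xi_i|^3$. By Hölder's inequality again,
$$
\sum_i|\xi_i|r_i^2\le R,\qquad\sum_i|\xi_i|\,r_i^*(r_i+r_i^*)\le2R. \tag{5}
$$

Since $\sum_i\mathbb E|X_i-\xi_i|\le\kappa\beta_2$, we have $\sum_i|\mathbb E\xi_i|\le\delta$ and $\mathbb E|s|\le1+\delta\le2$. The variable $s-\eta_i$ is independent of $\xi_i$, and $|\eta_i|\le1$. Hence $\mathbb E|s\,\xi_i^3|\le(\mathbb E|s-\eta_i|+1)\,\mathbb E|\xi_i|^3\le4\,\mathbb E|\xi_i|^3$, and so
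$$
\mathbb E[(1+|s|)R]\le5\delta. \tag{6}
$$

The product $\xi_i\eta_i$ is a function of $(X_k)_{k\in A_i}$. By (LD2), it is independent of $\xi_j\eta_j$ unless $A_j\cap B_i\ne\emptyset$. The symmetric covariance matrix of these products thus has at most $\kappa$ nonzero entries in each row. Bounding each such entry by the mean of the two variances, we get
$$
\operatorname{Var}Q\le\kappa\sum_i\mathbb E[\xi_i^2\eta_i^2]\le\sum_i\mathbb E\big[|\xi_i|r_i^2\big]\le\kappa^2\beta_3. \tag{7}
$$
By (LD1), $\sum_i\sum_{j\in A_i}\mathbb EX_iX_j=1$. Moreover,
$$
|X_iX_j-\xi_i\xi_j|=|X_iX_j|\,\mathbf 1\{\max(|X_i|,|X_j|)>1/\kappa\}\le(X_i-\xi_i)^2+(X_j-\xi_j)^2 .
$$
Hence $|\mathbb EQ-1|\le2\kappa\beta_2$, and
$$
\mathbb E(Q-1)^2\le\delta+4\delta^2\le2\delta. \tag{8}
$$

### Step 2. Deleting a neighborhood

Define $s_i,Q_i,v_i,U_i$ in the same way as $s,Q,v,U$, but with $\xi_j$ replaced by $0$ for all $j\in A_i$. By (LD1), they are jointly independent of $\xi_i$. Clearly $s_i=s-\eta_i$.

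The difference $Q-Q_i$ is the sum of those products in $Q=\sum_j\sum_{k\in A_j}\xi_j\xi_k$ that have an index in $A_i$. Since $v+v_i\ge1$,
$$
|v-v_i|\le|Q-Q_i|\le\sum_{j\in A_i}|\xi_j|(r_j+r_j^*)\le2r_i .
$$
Multiplying the middle bound by $|\xi_i|$, exchanging the order of summation and using (5), we obtain
$$
\sum_i|\xi_i|\,|v-v_i|\le2R. \tag{9}
$$
On the half-plane $y\ge1/2$, the partial derivatives of $\arctan(x/y)$ have absolute values $y/(x^2+y^2)\le2$ and $|x|/(x^2+y^2)\le1$. Therefore
$$
|\arctan U-\arctan U_i|\le2|\eta_i|+|v-v_i|\le4r_i. \tag{10}
$$

### Step 3. Stein's equation

Put $\varepsilon=10^4\delta$ and $\psi(t)=\min(1,t/\varepsilon)$. Fix $z\in\mathbb R$, and let
$$
h_z(x)=\frac1\varepsilon\int_z^{z+\varepsilon}\mathbf 1\{x\le u\}\,du .
$$
The bounded solution $f_u$ of $f_u'(x)-xf_u(x)=\mathbf 1\{x\le u\}-\Phi(u)$ satisfies $|f_u|\le1$ and $|f_u'|\le1$ [4, Lemma 2.3]. Averaging over $u\in[z,z+\varepsilon]$ gives a $C^1$ function $f$ with
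$$
f'(x)-xf(x)=h_z(x)-\mathbb Eh_z(N),\qquad|f|\le1,\qquad|f'|\le1 .
$$
This equation shows that, whenever $|x'-x|\le t$,
$$
|f'(x')-f'(x)|\le(1+|x|)\,t+\psi(t)\,\mathbf 1\{|x-z|\le\varepsilon+t\}. \tag{11}
$$

Let $g(x,y)=f(x/y)/y$. Since $g(s_i,v)=f(U-\eta_i/v)/v$, we have the identity $f'(U)-Uf(U)=I_1+I_2+I_3+I_4$, where
$$
\begin{aligned}
I_1&=(1-Q/v^2)f'(U),\\
I_2&=-\sum_i\xi_i\,g(s_i,v_i),\\
I_3&=\sum_i\xi_i\,\big[g(s_i,v_i)-g(s_i,v)\big],\\
I_4&=\sum_i\frac{\xi_i}v\Big[f\Big(U-\frac{\eta_i}v\Big)-f(U)+\frac{\eta_i}vf'(U)\Big].
\end{aligned}
$$
We estimate these in turn.

* We have $|I_1|\le(1-4Q)_+\le2(Q-1)^2$. So $\mathbb E|I_1|\le4\delta$ by (8).
* Independence and $|g(s_i,v_i)|\le2$ give $|\mathbb EI_2|\le2\sum_i|\mathbb E\xi_i|\le2\delta$.
* For $y\ge1/2$ we have $|\partial_yg(s_i,y)|\le4+8|s_i|\le12(1+|s|)$. So $\mathbb E|I_3|\le120\delta$ by (9) and (6).
* For $I_4$, apply the mean value theorem and (11), with $x=U$ and $t=2r_i$. Using $1/v\le2$, $|U|\le2|s|$ and (5), we get $|I_4|\le16(1+|s|)R+M$, where
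$$
M=4\sum_i|\xi_i|\,r_i\,\psi(2r_i)\,\mathbf 1\{|U-z|\le\varepsilon+2r_i\}.
$$
So $\mathbb E|I_4|\le80\delta+\mathbb EM$ by (6).

Altogether,
$$
|\mathbb Eh_z(U)-\mathbb Eh_z(N)|\le206\,\delta+\mathbb EM. \tag{12}
$$

### Step 4. Bounding $D$

We apply the lemma with $a_i=16\kappa|\xi_i|$, so that $b_i=8r_i$, and with
$$
\rho=|\arctan U-\arctan z|-\varepsilon,\qquad\rho_i=|\arctan U_i-\arctan z|-\varepsilon .
$$
Then $\rho_i$ is independent of $a_i$, and $|\rho-\rho_i|\le b_i/2$ by (10).

The density of $\arctan N$ at the point $\arctan x$ is $(1+x^2)\varphi(x)\le2\varphi(1)<1/2$. The event $\{\rho\le t\}$ says that $U$ lies in a fixed interval, so $\mathbb P(\rho\le t)\le2D+\varepsilon+t$. Hence
$$
\psi(t)\,\mathbb P(\rho\le t)\le\frac t\varepsilon(2D+\varepsilon)+t=Kt,\qquad K=2(1+D/\varepsilon).
$$
Since $\arctan$ is 1-Lipschitz, $|U-z|\le\varepsilon+2r_i$ implies $\rho\le b_i$. The lemma therefore gives
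$$
\mathbb EM\le\frac1{32\kappa}\sum_i\mathbb E\big[a_ib_i\psi(b_i)\mathbf 1\{\rho\le b_i\}\big]\le\frac{12K(16\kappa)^3\beta_3}{32\kappa}\le3072\,\delta\,(1+D/\varepsilon). \tag{13}
$$

For every $z$ we have $h_{z-\varepsilon}\le\mathbf 1_{(-\infty,z]}\le h_z$. Both $\mathbb Eh_{z-\varepsilon}(N)$ and $\mathbb Eh_z(N)$ are within $\varepsilon/(2\sqrt{2\pi})\le\varepsilon/5$ of $\Phi(z)$. As (12) and (13) hold for all $z$,
$$
D\le\frac\varepsilon5+206\,\delta+3072\,\delta\Big(1+\frac D\varepsilon\Big)=5278\,\delta+0.3072\,D .
$$
Thus $D\le8000\,\delta$.

### Step 5. From $U$ to $W$

Let $T=\sum_iY_i$, so that $V^2=(\sum_iX_iY_i-ST/n)_+$. Put $m=\kappa\sum_i\mathbb EX_i^2$. For constants $c_i\in[0,1]$, (LD1) and (2) give
$$
\mathbb E\Big(\sum_ic_iX_i\Big)^2\le\sum_i\sum_{j\in A_i}\mathbb E|X_iX_j|\le m .
$$
Both $S$ and $T/\kappa$ are sums of this form. Hence $m\ge1$ and $\mathbb ET^2\le\kappa^2m$. By Hölder's inequality,
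$$
m/2\le m-\kappa\beta_2=\kappa\sum_i\mathbb E\xi_i^2\le\kappa\,n^{1/3}\beta_3^{2/3}.
$$
Cubing gives $\kappa m^3/n\le8(\kappa^2\beta_3)^2\le8\delta^2$. By Cauchy–Schwarz,
$$
\mathbb E|ST|/n\le\kappa\sqrt m/n\le8\delta^2. \tag{14}
$$

Let $G$ be the event that $X_i=\xi_i$ for all $i$, that $Q\ge1/4$, and that $|ST|/n\le\delta$. By (8), (14) and Markov's inequality,
$$
\mathbb P(G^c)\le\beta_0+4\delta+8\delta .
$$
On $G$ we have $S=s$ and $V^2=v^2-ST/n>0$. So $W=Uv/V$ and $|V/v-1|\le|V^2/v^2-1|\le4\delta$. It follows that
$$
\mathbb P(U\le z-4\delta|z|)-\mathbb P(G^c)\le\mathbb P(W\le z)\le\mathbb P(U\le z+4\delta|z|)+\mathbb P(G^c).
$$
Finally, $|\Phi(z\pm4\delta|z|)-\Phi(z)|\le4\delta|z|\,\varphi(z/2)\le2\delta$. Hence
$$
\sup_z|\mathbb P(W\le z)-\Phi(z)|\le D+\beta_0+14\delta\le\beta_0+10^4\delta .
$$
This proves the theorem. ∎

## 4. Dependency graphs

Apart from the counting bounds (2), the sets $B_i$ were used only to prove $\operatorname{Var}Q\le\kappa^2\beta_3$ in (7). For dependency graphs this allows a much smaller $\kappa$. Recall that a graph on $\mathcal J$ is a *dependency graph* if any two disjoint vertex sets with no edge between them index independent families.

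**Corollary.** *Suppose that $(X_i)$ has a dependency graph of maximum degree $d$, and let $A_i$ consist of $i$ and its neighbors. Then the bound of the theorem holds with $\kappa=2(d+1)$.*

*Proof.* Take $\sigma=1$ and put $q=d+1$. Conditions (LD1) and (2) hold. Write $Q=\sum_i\sum_{j\in A_i}\xi_i\xi_j$. A term $\xi_i\xi_j$ is independent of a term $\xi_k\xi_l$ unless $k$ or $l$ lies in $A_i\cup A_j$. This leaves at most $4q^2$ pairs $(k,l)$. As in (7),
$$
\operatorname{Var}Q\le4q^2\sum_i\sum_{j\in A_i}\mathbb E[\xi_i^2\xi_j^2]\le4q^3\sum_i\mathbb E\xi_i^4\le\frac{4q^3}\kappa\beta_3\le\kappa^2\beta_3 .
$$
The rest of the proof is unchanged. ∎

Let $\gamma=\sigma^{-3}\sum_i\mathbb E|X_i|^3$. Then $\kappa\beta_2+\kappa^2\beta_3\le\kappa^2\gamma$ and $\beta_0\le\kappa^3\gamma$, so the corollary gives a bound $C(d+1)^3\gamma$. The corresponding bound in [10, Theorem 3.2] is $Cd^9(1+d^6n^{1/3}\gamma^{2/3})(\gamma+n^{-1/2})$.
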